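# Totally v-adic points of small canonical height: Pottmeyer's conjecture and its extension to projective space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pottmeyer gave a condition on the Julia set of a rational map which implies that the totally $v$-adic numbers have the Bogomolov property for its canonical height, and he conjectured the converse. We prove this conjecture and extend the resulting criterion to endomorphisms of $\mathbb P^N$ and to any finite set of places. Either the totally split points of sufficiently small height lie on a hypersurface, or those with height in any given open interval of $(0,\infty)$ are Zariski dense. A zero–one law for periodic points detects which case occurs.

## 1. Introduction

Let $K$ be a number field and $S$ a finite non-empty set of places of $K$, archimedean or not. Let $\mathbb C_v$ be the completed algebraic closure of $K_v$. An *$S$-embedding* is a pair $(v,\sigma)$, where $v\in S$ and $\sigma:\overline{\mathbb Q}\to\mathbb C_v$ is a $K$-embedding. Put
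$$K^S=\{\alpha\in\overline{\mathbb Q}:\ \sigma(\alpha)\in K_v\text{ for all $S$-embeddings }(v,\sigma)\}.$$
For $S=\{v\}$ this is the field $K^{tv}$ of totally $v$-adic numbers.

Let $f$ be an endomorphism of $\mathbb P^N$ over $\overline{\mathbb Q}$, given by forms of degree $d\ge2$. Its canonical height satisfies $\hat h_f\circ f=d\,\hat h_f$ and $\hat h_f=h+O(1)$, where $h$ is the Weil height. It vanishes exactly at the preperiodic points.

Write $f^\sigma$ for the map obtained by applying $\sigma$ to the coefficients, and $J(f^\sigma)$ for the support of its equilibrium measure. For $N=1$ this is the complex or Berkovich Julia set.

For $N=1$, a field $F$ has the *Bogomolov property* (B) relative to $\hat h_f$ if the non-zero values of $\hat h_f$ on $\mathbb P^1(F)$ are bounded away from $0$. It has the *strong* property (SB) if, in addition, $\mathbb P^1(F)$ contains only finitely many preperiodic points.

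### Previous results

**Theorem** (Pottmeyer [P2, Theorem 1.1]). *Let $N=1$ and $S=\{v\}$ with $v$ finite. The following are equivalent, and they imply (B) for $K^{tv}$.*

*(i) For some $\sigma$, the classical $v$-adic Julia set of $f^\sigma$ is empty or is not contained in $\mathbb P^1(K_v)$.*

*(ii) Only finitely many preperiodic points of $f$ lie in $\mathbb P^1(K^{tv})$.*

*(iii) Some periodic point of $f$ does not lie in $\mathbb P^1(K^{tv})$.*

Directly after this theorem, Pottmeyer conjectures that (B) implies (i). He had proved the analogous equivalence for the totally real numbers in [P1].

Fili and Miner [FM] treat finite sets of places for $N=1$. They prove (SB) when some Julia set is not contained in the local field, and the converse for polynomials. Their converse produces small points, but does not assert that these have positive height.

For particular polynomials, totally $p$-adic points of small positive height are constructed in [P2] and by Petsche and Stacy [PS]. Later lower bounds concern other fields: see Plessis–Sahoo [PlS] for fields unramified at $v$, and Ferraguti–Pagano [FP] for $K^{\rm ab}$.

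To my knowledge the conjecture has remained open. For $N\ge2$, I know only of the implication (b)⇒(a) below, which follows directly from Yuan's equidistribution theorem [Y].

### New results

**Theorem A.** *For all $N\ge1$ and all $K,S,f$ as above, the following are equivalent.*

*(a) $J(f^\sigma)\subseteq\mathbb P^N(K_v)$ for every $S$-embedding $(v,\sigma)$.*

*(b) For every $\varepsilon>0$, the set $\{x\in\mathbb P^N(K^S):\hat h_f(x)<\varepsilon\}$ is Zariski dense.*

*(c) For all $0\le t<t'$, the set $\{x\in\mathbb P^N(K^S):t<\hat h_f(x)<t'\}$ is Zariski dense.*

*If they hold, there is a constant $C$ with the following property. For every hypersurface $Z$, every $n\ge n_0(Z)$ and every $t\ge0$, some $x\in\mathbb P^N(K^S)\setminus Z$ satisfies*
$$[K(x):K]\le Cd^{Nn},\qquad t<\hat h_f(x)\le t+Cn^2d^{-n}.\tag{1}$$

**Corollary** (Pottmeyer's conjecture). *For $N=1$, properties (B) and (SB) for $K^S$ are both equivalent to the failure of (a). If (B) fails, then $\hat h_f(\mathbb P^1(K^S))$ is dense in $[0,\infty)$. In Pottmeyer's setting, (B) is equivalent to each of (i), (ii) and (iii).*

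Indeed, for $N=1$ the negation of (b) is (SB), while (c) contradicts (B). Condition (i) is the negation of (a) by [P2, Proposition 2.3], since the classical Julia set is the set of classical points of the Berkovich Julia set.

Condition (iii) does not extend literally to $N\ge2$ (Example 2). The next theorem replaces it. Note that $f^n$ has $(1+o(1))d^{Nn}$ fixed points, counted with multiplicity.

**Theorem B.** *For every $S$-embedding $(v,\sigma)$,*
$$\lim_{n\to\infty}\frac{\#\{x\in\mathbb P^N(K_v):(f^\sigma)^n(x)=x\}}{d^{Nn}}=\begin{cases}1&\text{if }J(f^\sigma)\subseteq\mathbb P^N(K_v),\\0&\text{otherwise.}\end{cases}$$

In dimension one we give a second proof of the conjecture. It removes the factor $n^2$ from (1) when $t=0$.

**Theorem C.** *Let $N=1$, let $S$ consist of finite places, and assume (a). Then some non-preperiodic point has its entire backward orbit in $\mathbb P^1(K^S)$. Consequently there are a constant $C$ and infinitely many $x\in\mathbb P^1(K^S)$ with $0<\hat h_f(x)\le C/[K(x):K]$.*

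This is the smallest order of magnitude allowed by the dynamical Lehmer conjecture. For $N\ge2$ we do not decide whether (a) implies that the *preperiodic* points in $\mathbb P^N(K^S)$ are Zariski dense.

### Method

As in [P1, P2, PS], small points arise as preimages of a non-preperiodic point. The difficulty is that the Julia set may contain critical points. Then $K_v$-points arbitrarily close to it can have preimages that are not $K_v$-rational (Example 1).

We therefore let the base point depend on $n$. We show that $f^n$ splits completely over a ball of radius $e^{-O(n^2)}$. This ball contains a non-preperiodic $K$-point of height $O(n^2)$, and pulling back by $f^n$ divides its canonical height by $d^n$.

Theorem B adapts the inverse-branch method of Briend and Duval [BD1, BD2], with a count of hyperplane sections in place of their area estimate. Theorem C rests on a bounded-degree property analogous to semi-hyperbolicity [CJY].

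## 2. The equilibrium measure

Fix a place $v$, put $k=K_v$, and let $f$ be an endomorphism of $\mathbb P^N$ of degree $d\geq 2$ over $\mathbb C_v$. Let $X$ be $\mathbb P^N(\mathbb C)$ if $v$ is archimedean, and the Berkovich projective space over $\mathbb C_v$ otherwise. It is compact and metrizable, and $\mathbb P^N(k)$ is a compact subset.

Vectors carry the Euclidean norm in the archimedean case and the maximum norm otherwise. For points $x,y$ and a form $s$, put
$$\operatorname{dist}(x,y)=\frac{\|x\wedge y\|}{\|x\|\,\|y\|},\qquad \|s\|(x)=\frac{|s(x)|}{\|x\|^{\deg s}}.$$
Let $D(x,r)$ be the closed ball in $\mathbb P^N(\mathbb C_v)$. By the Nullstellensatz, a homogeneous lift $F$ of $f$ satisfies $\|F(x)\|\ge c\|x\|^d$ for some $c>0$.

The operator
$$T\varphi(x)=d^{-N}\sum_{f(y)=x}\varphi(y),$$
with preimages counted with multiplicity, preserves continuous functions on $X$ (see [DS, Gi]). For finite $v$, each point of $X$ is represented by a point of $\mathbb P^N(\Omega)$ for some complete algebraically closed extension $\Omega/\mathbb C_v$, and the sum can be computed there.

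For finite $v$, the equilibrium measure $\mu$ of [CL] is the limit of the normalized pull-backs of the Dirac mass at the Gauss point $\xi$. That is,
$$\int\varphi\,d\mu=\lim_{n\to\infty}T^n\varphi(\xi)\qquad(\varphi\in C(X)).$$
For archimedean $v$ see [DS]. In both cases $\mu$ is a probability measure and
$$\int T\varphi\,d\mu=\int\varphi\,d\mu.\tag{2}$$
This identity extends to bounded Borel functions, and it implies that $\mu$ is $f$-invariant.

Put $J=\operatorname{supp}\mu$. By (2), a continuous $\varphi\ge0$ vanishes on $J$ if and only if $T\varphi$ does. Hence $f^{-1}(J)=J$.

**Proposition 2.1.**

*(M1) For Borel sets $E,E'$ we have $\mu(E\cap f^{-n}E')\to\mu(E)\mu(E')$.*

*(M2) For each non-zero form $s$ there are $C,\alpha>0$ such that $\mu\{\|s\|\le r\}\le Cr^\alpha$ for all $r>0$. In particular, hypersurfaces have measure zero.*

Over $\mathbb C$, (M1) is due to Fornæss and Sibony (see [DS]). Dinh, Nguyên and Sibony [DNS] prove that for each quasi-plurisubharmonic $u$, the function $e^{-\alpha u}$ is $\mu$-integrable for some $\alpha>0$. Taking $u=\log\|s\|$ gives (M2).

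Non-archimedean mixing is also known (see [FRL, GV]). We prove both statements for finite $v$, following the transfer-operator approach of [DS].

*Proof for finite $v$.* Represent $\xi$ by $\eta\in\mathbb P^N(\Omega)$. Scale $F$ to have integral coefficients. The bound $\|F(x)\|\ge c\|x\|^d$ shows that $f$ is $c^{-2}$-Lipschitz on $\mathbb P^N(\Omega)$. Fix a Lipschitz constant $A>1$ in $|\mathbb C_v^*|$.

*Step 1.* Let $s$ be a form of degree $m\geq 1$ over $\mathbb C_v$, and let $|s|$ be the largest absolute value of its coefficients. Then $\|s\|\le|s|$ on $X$, with equality at $\xi$. We claim that
$$\|s\|(y)\ge A^{-nm}|s|\qquad\text{whenever }f^n(y)=\eta.\tag{3}$$

Let $z\in\mathbb P^N(\Omega)$ be a zero of $s$. Then $f^n(z)$ is a zero of some form $s'$ over $\mathbb C_v$ with $|s'|=1$. Since $\|s'\|(\eta)=1$, the points $f^n(z)$ and $\eta$ have different reductions, so their distance is $1$. Therefore $\operatorname{dist}(y,z)\ge A^{-n}$.

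To prove (3) we may assume $|s|=1>\|s\|(y)$. Then $y$ and $\eta$ have different reductions. With representatives of norm one, factor
$$s(y+t\eta)=s(\eta)\prod_{i=1}^m(t-t_i).$$
The coefficients are integral and $|s(\eta)|=1$, so $|t_i|\le1$. Hence $|t_i|=\operatorname{dist}(y,y+t_i\eta)\ge A^{-n}$. Setting $t=0$ gives (3).

*Step 2.* Let $\mathcal U_m$ be the set of functions $u=\log\max_i\|s_i\|$, where the $s_i$ are finitely many forms of degree $m$ over $\mathbb C_v$ with no common zero. It contains $0$. Let $\mathcal D_m$ be the set of differences of two elements of $\mathcal U_m$.

Each $u\in\mathcal U_m$ satisfies $u\le u(\xi)$ on $X$. By (3), it satisfies $u\ge u(\xi)-m\log A$ on $f^{-1}(\xi)$. Thus
$$|T\varphi(\xi)-\varphi(\xi)|\le m\log A\qquad(\varphi\in\mathcal D_m).\tag{4}$$

We next show that $d^NT$ maps $\mathcal D_m$ into $\mathcal D_{md^{N-1}}$. The map $f$ is finite and flat of degree $d^N$, and the norm of $\mathcal O(m)$ under $f$ is $\mathcal O(md^{N-1})$. For indeterminates $t_i$, the norm of $\sum t_is_i$ is therefore $\sum_\beta s'_\beta t^\beta$, where the $s'_\beta$ are forms of degree $md^{N-1}$. With representatives of norm one,
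$$\sum_\beta s'_\beta(x)t^\beta=c_m(x)\prod_{f(y)=x}\ \sum_i t_is_i(y),$$
where $c_m(x)\ne0$ does not depend on the $s_i$. By Gauss's lemma,
$$\log\max_\beta\|s'_\beta\|=\log|c_m|+d^NTu.$$
The term $\log|c_m|$ cancels in differences, which proves the assertion.

Consequently $d^{Nn}T^n\varphi\in\mathcal D_{md^{(N-1)n}}$ for $\varphi\in\mathcal D_m$. Applying (4) to these functions and summing a geometric series gives
$$\Big|\int\varphi\,d\mu-T^n\varphi(\xi)\Big|\le2md^{-n}\log A\qquad(\varphi\in\mathcal D_m,\ n\ge0).\tag{5}$$

*Step 3: (M2).* Assume $|s|=1$, and put $u_n=\log\max(\|s\|,A^{-nm})\in\mathcal U_m$. The function $u_n-u_{n+1}$ is non-negative, and it vanishes on $f^{-n}(\xi)$ by (3). It equals $m\log A$ where $\|s\|\le A^{-(n+1)m}$. So (5) gives
$$\mu\{\|s\|\le A^{-(n+1)m}\}\le2d^{-n},$$
which implies (M2).

*Step 4: (M1).* For $u\in\mathcal U_m$, the inequality $u\le u(\xi)$ and (5) with $n=0$ give $\|u-u(\xi)\|_{L^1(\mu)}\le2m\log A$. Hence $\|\varphi-\varphi(\xi)\|_{L^1(\mu)}\le4m\log A$ for $\varphi\in\mathcal D_m$. Applying this to $d^{Nn}T^n\varphi$ and using (5), we find that $T^n\varphi\to\int\varphi\,d\mu$ in $L^1(\mu)$. For bounded Borel $\psi$, (2) then gives
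$$\int\varphi\cdot(\psi\circ f^n)\,d\mu=\int (T^n\varphi)\,\psi\,d\mu\longrightarrow\int\varphi\,d\mu\int\psi\,d\mu .$$
The rational multiples of elements of $\bigcup_m\mathcal D_m$ form a $\mathbb Q$-vector space which is closed under maxima, separates points, and contains non-zero constants. By Stone–Weierstrass it is dense in $C(X)$, and hence in $L^1(\mu)$. This proves (M1). ∎

**Lemma 2.2.** *If $\mu(\mathbb P^N(k))>0$, then $J\subseteq\mathbb P^N(k)$ and $f$ is defined over $k$.*

*Proof.* An endomorphism $g$ which maps a Zariski dense set of $k$-points to $k$-points is defined over $k$. Indeed, let $G$ be an unknown tuple of forms of the same degree as $g$. The conditions $G(x)\wedge g(x)=0$ at these points are linear over $k$, and their solution space is the line spanned by a lift of $g$.

Put $E=\mathbb P^N(k)$. By (M1), $\mu(E\cap f^{-n}E)>0$ for some $n\ge1$. By (M2) this set is Zariski dense, so $f^n$ is defined over $k$. Hence
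$$\mu(E)=\mu(E\cap f^{-nl}E)\longrightarrow\mu(E)^2\qquad(l\to\infty).$$
Thus $\mu(E)=1$, and $J\subseteq E$ because $E$ is closed. Finally, $J$ is Zariski dense and $f(J)\subseteq J$, so $f$ is defined over $k$. ∎

## 3. Consequences of equidistribution

Let $f$ be defined over a number field $K'\supseteq K$. Yuan's theorem [Y, Theorem 3.7] states the following. Suppose that $\hat h_f(x_n)\to0$ and that each hypersurface contains only finitely many terms $x_n$. Then the uniform probability measures on $\sigma(\operatorname{Gal}(\overline{\mathbb Q}/K')x_n)$ converge weakly to the equilibrium measure of $f^\sigma$.

**Proposition 3.1.** *Suppose $J(f^\sigma)\not\subseteq\mathbb P^N(K_v)$, and let $\delta>0$. There are $c>0$ and a hypersurface $Z$ over $K'$ with the following property. If $x\notin Z$ and $\hat h_f(x)<c$, then the proportion of $K'$-conjugates $x'$ of $x$ with $\sigma(x')\in\mathbb P^N(K_v)$ is less than $\delta$.*

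*Proof.* Suppose not. Enumerate the hypersurfaces over $K'$. Choose $x_n$ outside the first $n$ of them, with height less than $1/n$ and with proportion at least $\delta$. By Yuan's theorem, the closed set $\mathbb P^N(K_v)$ has measure at least $\delta$. This contradicts Lemma 2.2. ∎

For $x\in\mathbb P^N(K^S)$ the proportion is $1$. So Proposition 3.1 proves **(b)⇒(a)** in Theorem A.

It also proves **the second case of Theorem B**. The fixed points of $f^n$ form a finite Galois-stable set of points of height zero, cut out by forms of degree $d^n+1$. By Bézout's inequality there are at most $(d^n+1)^N$ of them, and at most $\deg Z\cdot(d^n+1)^{N-1}$ lie on $Z$. So the numerator in Theorem B is at most
$$\delta(d^n+1)^N+\deg Z\cdot(d^n+1)^{N-1}.$$
Since $\delta$ is arbitrary, the limit is $0$.

## 4. Balls over which an iterate splits

We return to the notation of §2 and assume $J\subseteq\mathbb P^N(k)$. By Lemma 2.2, the lift $F$ can be taken over $k$. Let $\Delta$ be its Jacobian determinant, scaled so that $j:=\|\Delta\|\le1$. The zeros of $j$ are the critical points of $f$.

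A *branch* of $f^{-n}$ on a ball $U$ is an analytic map $g:U\to\mathbb P^N(\mathbb C_v)$ with $f^n\circ g=\mathrm{id}$. For finite $v$, analytic means rigid analytic.

Distinct branches on the same ball have disjoint images. Indeed, if $g(a)=g'(a')$, then $a=a'$ and $f^n$ is locally invertible at $g(a)$. So $g=g'$ near $a$, and hence on $U$ by the identity theorem.

**Lemma 4.1.** *There is $\Lambda\ge2$ with the following property. For each $y\in\mathbb P^N(k)$ with $j(y)>0$, there is a branch $g_y$ of $f^{-1}$ on $D(f(y),j(y)^2/\Lambda)$ with $g_y(f(y))=y$. It is $\Lambda/j(y)$-Lipschitz and maps $k$-points to $k$-points.*

*Proof.* According to $k$, the compact group $\mathrm{GL}_{N+1}(\mathcal O_k)$, $O(N+1)$ or $U(N+1)$ acts isometrically and is transitive on $\mathbb P^N(k)$. Use it in the source and the target to move $y$ and $f(y)$ to $e_0=(1,0,\dots,0)$.

The coefficients of the transformed lift $F$ are bounded uniformly in $y$, and $|F_0(e_0)|$ is uniformly bounded below. So on an affine ball of fixed radius about $0$ we have $f(z)=Mz+\Phi(z)$, with $\Phi(0)=0$ and
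$$\|M\|\le C,\qquad\|\Phi(z)-\Phi(z')\|\le C\max(\|z\|,\|z'\|)\,\|z-z'\|.$$
Here $C$ is independent of $y$. Euler's identity gives $\det DF(e_0)=d\,F_0(e_0)^{N+1}\det M$. By Cramer's rule, after enlarging $C$ we have $\|M^{-1}\|\le C/j(y)$. We may also assume that the fixed radius exceeds $r:=j(y)/(2C^2)$.

For $\|w\|\le j(y)r/(2C)$, the map
$$z\longmapsto M^{-1}(w-\Phi(z))$$
is a $\frac12$-contraction of the ball $\|z\|\le r$ into itself. Its iterates starting at $0$ converge uniformly in $w$. Their limit $g_y(w)$ is analytic and $2C/j(y)$-Lipschitz, and it is $k$-rational when $w$ is. The lemma follows because the affine and chordal metrics are comparable near $0$. ∎

By (2) and (M2) there are $C_0,\alpha>0$ such that, counting with multiplicity,
$$\int\#\{y\in f^{-n}(x):j(y)\le r\}\,d\mu(x)=d^{Nn}\mu\{j\le r\}\le C_0d^{Nn}r^\alpha.\tag{6}$$
In particular, $\mu$-almost every $x$ has no critical iterated preimage.

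**Proposition 4.2.** *For $\mu$-almost every $x$ there is a constant $C$ such that, for all $n\ge1$,*
$$a\in\mathbb P^N(k),\quad\operatorname{dist}(a,x)\le e^{-Cn^2}\quad\Longrightarrow\quad f^{-n}(a)\subseteq\mathbb P^N(k).$$

*Proof.* Take $r=e^{-cn}$ in (6), with $c\alpha>N\log d$. The right-hand sides are then summable in $n$. So for almost every $x\in J$ and all large $n$,
$$j(y)\ge e^{-cn}\qquad\text{for all }y\in f^{-n}(x).$$
We may assume that $x$ has no critical iterated preimage. After increasing $c$, depending on $x$, the inequality holds for all $n\ge1$.

Fix $n$ and put $\delta=e^{-cn}$. For $y\in f^{-n}(x)$ let $y_i=f^{n-i}(y)$, so that $y_0=x$ and $y_n=y$. These points lie in $J\subseteq\mathbb P^N(k)$, and $j(y_i)\ge\delta$ for $1\le i\le n$.

The composite $g_{y_n}\circ\dots\circ g_{y_1}$ is defined on $U=D(x,(\delta/\Lambda)^{n+1})$. Indeed, after $i\le n-1$ steps the image lies in
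$$D\big(y_i,(\delta/\Lambda)^{n+1-i}\big)\subseteq D(y_i,\delta^2/\Lambda),$$
where the next branch is defined.

We obtain $d^{Nn}$ distinct branches on $U$, all preserving $k$-points. Their images are disjoint, so they account for all preimages of every point of $U$. The radius of $U$ is $e^{-O(n^2)}$. ∎

## 5. Proof of Theorem A

We need weak approximation with control of the height. View $K^N$ as the standard affine chart of $\mathbb P^N(K)$.

**Lemma 5.1.** *Fix $x_v\in K_v^N$ for $v\in S$. There is a constant $C$ with the following property. For all $R\ge1$, all $H\ge0$, and every hypersurface $Y$ of degree at most $e^R$, some $a\in K^N\setminus Y$ satisfies*
$$\|a-x_v\|_v\le e^{-R}\quad(v\in S),\qquad H\le h(a)\le H+CR.$$

*Proof.* Add all archimedean places to $S$, with $x_v=0$ at the new ones. Let $P\ge2$ be an integer divisible by the residue characteristics of the finite places in $S$. Put $Q=P+1$ and $\theta=P/Q$. Then $|\theta|_v<1$ for all $v\in S$, and $h(\theta)=\log Q$. Fix a positive integer $M$ such that $Mx_v$ is integral at each finite $v\in S$.

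For $l\ge1$, the Chinese remainder theorem gives $\beta\in\mathcal O_K^N$ with $\beta\equiv MQ^lx_v\pmod{P^l}$ at each finite $v\in S$. Since $\mathcal O_K$ is a lattice in $\prod_{v\mid\infty}K_v$, we can translate $\beta$ by an element of $P^l\mathcal O_K^N$ so that
$$\|\beta-MQ^lx_v\|_v=O(P^l)\qquad(v\mid\infty).$$
Then $b=\beta/(MQ^l)$ satisfies $\|b-x_v\|_v=O(|\theta|_v^l)$ for all $v\in S$, and $h(b)\le l\log Q+O(1)$. For a suitable $l=O(R)$ we obtain
$$\|b-x_v\|_v\le\tfrac12e^{-R}\quad(v\in S),\qquad h(b)=O(R).$$

Now let $m\ge1$, and consider the points $a=b+\theta^mu$ with $u\in\mathbb Z^N$ and $1\le u_i\le e^R+1$. This grid has more than $\deg Y$ values in each coordinate, so one such $a$ lies outside $Y$. The height inequalities for sums and products give $h(a)=m\log Q+O(R)$, uniformly in $m$.

Take $m=\lceil H/\log Q\rceil+\lceil C'R\rceil$ with $C'$ a sufficiently large constant. Then $\|\theta^mu\|_v\le\frac12e^{-R}$ for all $v\in S$, and $H\le h(a)\le H+O(R)$. ∎

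*Proof of Theorem A.* The implication (c)⇒(b) is trivial, and (b)⇒(a) was proved in §3. Since (1) implies (c), it remains to deduce (1) from (a).

Normalize one coefficient of a lift of $f$ to be $1$. By (a) and Lemma 2.2, all its coefficients lie in $K^S$. They generate a finite extension $K'/K$ in which all places of $S$ split completely. Replacing $K$ by $K'$, and $S$ by the places above it, changes neither $K^S$ nor condition (a). It affects the degree bound in (1) only by a constant. So we may assume that $f$ is defined over $K$.

For each $v\in S$ choose a point $x_v$ as in Proposition 4.2. By (M2) we may take $x_v\in K_v^N$. Let $C_1\ge1$ be a constant for which that proposition holds at all these points. Note that $\operatorname{dist}(a,x_v)\le\|a-x_v\|_v$. Fix $c_0$ with $|\hat h_f-h|\le c_0$.

The hypersurface $Y=f^n(Z)$ has degree at most $d^{(N-1)n}\deg Z$. This is at most $e^{C_1n^2}$ for $n\ge n_0(Z)$. Apply Lemma 5.1 with
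$$R=C_1n^2,\qquad H=td^n+c_0+1.$$
We obtain $a\in K^N\setminus f^n(Z)$ with
$$td^n<\hat h_f(a)\le td^n+O(n^2),$$
where the implied constant is independent of $t$ and $Z$. By Proposition 4.2, all preimages of $a$ under $f^n$ in $\mathbb P^N(\mathbb C_v)$ are $K_v$-rational, for each $v\in S$.

Choose $x\in\mathbb P^N(\overline{\mathbb Q})$ with $f^n(x)=a$. For every $S$-embedding we have $f^n(\sigma x)=a$, so $x\in\mathbb P^N(K^S)$. Moreover $x\notin Z$, $[K(x):K]\le d^{Nn}$, and $\hat h_f(x)=d^{-n}\hat h_f(a)$. This proves (1). ∎

## 6. Proof of Theorem B

We use the notation of §4, so $J\subseteq\mathbb P^N(k)$. By §3, it remains to find $(1-o(1))d^{Nn}$ fixed points of $f^n$ in $\mathbb P^N(k)$.

For archimedean $v$ we use the theorem of Briend and Duval [BD1], in the form [DS, Theorem 1.4.13]. It states that $d^{-Nn}\sum_a\delta_a\to\mu$, where $a$ runs over the repelling fixed points of $f^n$ lying in $J$. This gives the required count.

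Now let $v$ be finite, with residue field of cardinality $q$. Normalize the absolute value so that $|k^*|=q^{\mathbb Z}$, and put $C_2=N(N+1)q$.

**Lemma 6.1.** *Let $U=D(x,r)$, where $x\in J$, $r\in|k^*|$ and $r<1$. For $0<\rho<1$, at most $C_2\rho^{-1}d^{(N-1)n}$ branches $g$ of $f^{-n}$ on $U$ satisfy $\rho<\operatorname{diam}g(U)<1$.*

*Proof.* Choose a set $\Sigma\subset\mathcal O_k$ of at most $q/\rho$ elements such that every element of $\mathcal O_k$ is within distance $\rho$ of $\Sigma$.

For each branch $g$ in question, $g(U)$ lies in one residue class. Hence it lies in a standard polydisc $\{|z_a|=\|z\|\}$, on which the chordal metric is the maximum metric. So some coordinate $w=z_b/z_a$ satisfies
$$\sup_U|w\circ g-w(g(x))|>\rho .$$
Also $w(g(x))\in\mathcal O_k$, since $g(x)\in J$.

Identify $U$ with a unit polydisc centred at $x$. A convergent power series keeps its supremum norm when restricted to a line through $x$ whose direction has sufficiently general reduction. There are finitely many branches, and the residue field of $\mathbb C_v$ is infinite. So one line $\ell$ has this property for all the functions $w\circ g-w(g(x))$.

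A non-constant power series maps a closed disc onto a closed disc. Hence $w\circ g$ takes some value $c\in\Sigma$ on $\ell\cap U$. Let $z\in g(\ell\cap U)$ be a corresponding point. Near $z$, the curve $f^{-n}(\ell)$ coincides with $g(\ell\cap U)$, on which $w$ is non-constant. So $z$ is an isolated point of
$$f^{-n}(\ell)\cap\{z_b=cz_a\}.$$
This set is cut out by $N-1$ forms of degree $d^n$ and one linear form. By Bézout's inequality it has at most $d^{(N-1)n}$ isolated points. There are at most $C_2/\rho$ triples $(a,b,c)$, and distinct branches give distinct points $z$. ∎

Put $\rho_n=d^{-n/2}$ and
$$e_n(x)=d^{-N(n+1)}\,\#\{y\in f^{-n-1}(x):j(y)^2\le\Lambda\rho_n\}.$$
By (6), almost every $x\in J$ satisfies $\sum_ne_n(x)<\infty$ and has no critical iterated preimage. Fix such an $x$, and fix $\varepsilon\in(0,1)$.

*Step 1: most branches exist on a fixed ball.* Choose $n_0$ with
$$\Lambda\rho_{n_0}<1,\qquad\sum_{n\ge n_0}\big(e_n(x)+C_2\rho_{n+1}\big)<\varepsilon.$$
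Choose $U=D(x,r)$ as in Lemma 6.1, so small that all $d^{Nn_0}$ branches of $f^{-n_0}$ exist on $U$, preserve $k$-points, and have images of diameter at most $\rho_{n_0}$. Call this set of branches $\mathcal G_{n_0}$.

Suppose $\mathcal G_n$ has been defined, with images of diameter at most $\rho_n$. Let $g\in\mathcal G_n$, and let $y\in f^{-1}(g(x))$ satisfy $j(y)^2>\Lambda\rho_n$. By Lemma 4.1, $g_y\circ g$ is defined on $U$. Its image has diameter at most
$$\Lambda\rho_n/j(y)<\sqrt{\Lambda\rho_n}<1.$$
Let $\mathcal G_{n+1}$ consist of those composites whose image has diameter at most $\rho_{n+1}$.

Put $a_n=d^{-Nn}\#\mathcal G_n$. Since $\rho_{n+1}^{-1}d^{-n-1}=\rho_{n+1}$, Lemma 6.1 gives
$$a_n\ge a_{n+1}\ge a_n-e_n(x)-C_2\rho_{n+1}.$$
Thus $a_n$ decreases to a limit $a_\infty\ge1-\varepsilon$.

*Step 2: enough branches return to $U$.* Let $G_n=\bigcup_{g\in\mathcal G_n}g(U)$. By (2), $\mu(g(U))=d^{-Nn}\mu(U)$, so $\mu(G_n)=a_n\mu(U)$. For $n\ge m\ge n_0$ we have $G_n\subseteq f^{-(n-m)}(G_m)$. Therefore
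$$\mu(U\cap G_n)\ge\mu\big(U\cap f^{-(n-m)}G_m\big)-(a_m-a_n)\mu(U).$$
Let $n\to\infty$ using (M1), and then let $m\to\infty$. This gives
$$\liminf_n\mu(U\cap G_n)\ge(1-\varepsilon)\mu(U)^2.$$
Let $b_n$ be the number of $g\in\mathcal G_n$ whose image meets $U$. Then $\mu(U\cap G_n)\le b_nd^{-Nn}\mu(U)$. Since $\mu(U)>0$,
$$\liminf_n d^{-Nn}b_n\ge(1-\varepsilon)\mu(U).$$

*Step 3: fixed points.* Suppose $\rho_n<r$. By the ultrametric inequality, each of these $b_n$ branches maps $U$ into itself. By the Cauchy estimates it is $\rho_n/r$-Lipschitz. It therefore has a fixed point in the complete space $U\cap\mathbb P^N(k)$. We obtain $b_n$ distinct $k$-rational fixed points of $f^n$ in $U$.

As $x$ varies, the balls $U$ cover a set of full measure. So finitely many of them cover a set of measure at least $1-\varepsilon$. We may take these to be disjoint, since any two balls are nested or disjoint. Summing over them gives
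$$\liminf_n d^{-Nn}\,\#\{z\in\mathbb P^N(k):f^n(z)=z\}\ge(1-\varepsilon)^2.$$
Letting $\varepsilon\to0$ proves Theorem B. ∎

## 7. Proof of Theorem C

Let $N=1$ and let $v$ be finite, with $|k^*|=q^{\mathbb Z}$. A *disc* means a set $D(y,r)$ with $r<1$ and $r\in|\mathbb C_v^*|$. We write $\zeta(y,r)$ for the associated Berkovich point. We use two standard facts.

* A non-constant series $\sum_{l\ge1}c_lz^l$ converging on $D(0,s)$ maps it onto the closed disc of radius $M(s)=\max_l|c_l|s^l$ about $0$. The degree of this map is the largest index attaining the maximum. The preimage of a smaller disc is a finite disjoint union of discs, each mapped onto it. See [Be, Chapter 3].
* (Rivera-Letelier's classification [Be, Theorem 9.14].) On a fixed component of the Berkovich Fatou set, either $f$ is injective, or all orbits converge to an attracting fixed point in that component.

**Proposition 7.1.** *If $J\subseteq\mathbb P^1(k)$, there is a disc $W$ meeting $J$ such that*
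$$f^{-n}\big(W\cap\mathbb P^1(k)\big)\subseteq\mathbb P^1(k)\qquad\text{for all }n\ge0.$$

*Proof. Step 1: iterated preimages of a small disc are unions of discs.* By the first fact and the compactness of $J$, there is $\delta\in|k^*|$, $\delta<1$, with the following property. If a disc of radius at most $\delta$ meets $J$, then its preimage under $f$ is a finite disjoint union of discs, each mapped onto it. These discs again meet $J$.

The set $J$ consists of endpoints of the Berkovich tree, so the Fatou set $X\setminus J$ is connected. It is totally invariant, so $f$ is not injective on it. By the second fact, all its orbits converge to a fixed point outside $J$.

There are only finitely many points $\zeta(y,\delta)$ with $y\in J$. The closure of the union of their forward orbits is therefore disjoint from $J$. Fix $x\in J$, and choose $r_0<\delta$ such that the closed Berkovich disc of radius $r_0$ about $x$ misses this closure.

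Let $D=D(x,r)$ be a disc with $r\le r_0$. We claim that $f^{-n}(D)$ is a finite disjoint union of discs of radius less than $\delta$, each meeting $J$ and mapped onto $D$. We call them the *components* of $f^{-n}(D)$.

By induction and the choice of $\delta$, only the bound on the radius needs proof. If a component had radius at least $\delta$, its Berkovich closure would contain some $\zeta(y,\delta)$ with $y\in J$. Then $f^n(\zeta(y,\delta))$ would lie in the Berkovich closure of $D$, contrary to the choice of $r_0$.

*Step 2: the degrees are bounded.* By (M2), $x$ is not isolated in $J$. Choose $x_1,x_2\in J$ whose distances $r_i$ from $x$ satisfy $0<r_1<r_2\le r_0$. Put $D_i=D(x,r_i)$.

Let $W_1$ be a component of $f^{-n}(D_1)$, and let $e$ be the degree of $f^n:W_1\to D_1$. Choose $y\in W_1$ with $f^n(y)=x$. Let $W_2$ be the component of $f^{-n}(D_2)$ containing $y$, so that $W_1\subsetneq W_2$.

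Use $\mathrm{PGL}_2(\mathcal O_k)$ in the source and the target to move $y$ and $x$ to $0$. Then $W_i=D(0,s_i)$, and $f^n=\sum_{l\ge1}c_lz^l$ on $W_2$, with $M(s_i)=r_i$.

Choose $y_i\in W_i$ with $f^n(y_i)=x_i$. Then
$$r_i\le M(|y_i|)\le M(s_i)=r_i.$$
Since $M$ is strictly increasing, $s_i=|y_i|$. But $y_i\in J\subseteq\mathbb P^1(k)$, so $s_i\in q^{\mathbb Z}$. Hence $s_2/s_1\ge q$. From $|c_e|s_1^e=r_1$ and $|c_e|s_2^e\le r_2$ we obtain
$$q^e\le r_2/r_1.$$
Thus $e$ is bounded independently of $n$ and $W_1$.

*Step 3: a component of maximal degree.* Among all $m\ge0$ and all components $W$ of $f^{-m}(D_1)$, choose a pair for which $f^m:W\to D_1$ has maximal degree.

For each $n$, the set $f^{-n}(W)$ is a union of components $W'$ of $f^{-n-m}(D_1)$, each mapped onto $W$. Degrees multiply under composition. By maximality, every map $f^n:W'\to W$ is therefore a bijection.

The disc $W'$ meets $J$, so it has a $k$-rational centre and is stable under $\operatorname{Gal}(\bar k/k)$. Since $f$ is defined over $k$, the unique preimage in $W'$ of a point of $W\cap\mathbb P^1(k)$ is fixed by this group. It is therefore $k$-rational. ∎

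*Proof of Theorem C.* As in §5, we may assume that $f$ is defined over $K$. For each $v\in S$ take a disc $W_v$ from Proposition 7.1. By weak approximation, infinitely many $a\in\mathbb P^1(K)$ lie in all the $W_v$. By Northcott's theorem, one of them is not preperiodic.

Every $x\in f^{-n}(a)$ then lies in $\mathbb P^1(K^S)$. It satisfies $[K(x):K]\le d^n$ and $\hat h_f(x)=d^{-n}\hat h_f(a)>0$. ∎

## 8. Two examples

**Example 1: a critical point in the Julia set.** Let $p$ be an odd prime, and put
$$f(z)=\frac{z(z-1)^2}{p^2},\qquad E=\{0\}\cup\bigcup_{l\ge0}p^{2l}(1+p\mathbb Z_p).$$
Let $a=p^{2l}u$ with $u\in1+p\mathbb Z_p$. By Hensel's lemma, the equation $f(z)=a$ has one solution in $p^{2l+2}(1+p\mathbb Z_p)$. It has two more of the form $1+p^{l+1}t$, with $t\in\mathbb Z_p$ and $t\equiv\pm1\pmod p$. Also $f^{-1}(0)=\{0,1\}$. Thus $f^{-1}(E)\subseteq E$.

The Julia set is the closure of the backward orbit of the repelling fixed point $0$. So it lies in the compact set $E\subset\mathbb Q_p$, and it contains the critical point $1$. However, the points $p^{2l+1}$ tend to $0$ and have preimages outside $\mathbb Q_p$. The disc in Proposition 7.1 therefore cannot be replaced by a neighbourhood of $J$.

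**Example 2: condition (iii) in dimension two.** The map
$$f(x,y)=\Big(\frac{x^2-x}{p},\frac{y^2-y}{p}\Big)$$
extends to an endomorphism of $\mathbb P^2$. By Hensel's lemma, it has four contracting inverse branches $\mathbb Z_p^2\to\mathbb Z_p^2$ with disjoint images. So $f^n$ has $4^n$ fixed points in $\mathbb Z_p^2$, and by Theorem B condition (a) holds for $K=\mathbb Q$ and $S=\{p\}$.

On the line at infinity, $f$ is the squaring map, which has periodic points that are not $\mathbb Q_p$-rational. Hence "all periodic points" must be weakened in higher dimension, as it is in Theorem B.

The four branches persist under $p$-adically small rational perturbations of the coefficients. So (a) holds for a Zariski dense set of quadratic endomorphisms of $\mathbb P^2$.
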